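# LDPC Matrices Attain the Donoho–Tanner Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract**—Zero-one measurement matrices with boundedly many ones per column are order-optimal under basis pursuit. Their proved constants, however, are far below those of Gaussian matrices, although experiments show little difference. We prove that the gap vanishes as the constant column weight grows. First, every regular zero-one matrix with large enough column weight and girth at least $C\log\log n$ recovers signals with random support and signs, arbitrarily close to the Donoho–Tanner curve. A matching converse holds. This applies to Gallager's deterministic low-density parity-check (LDPC) matrices. Second, the nullspace of a random LDPC matrix avoids every set that a slightly larger Gaussian nullspace avoids with an $\ell_1$ margin. Hence LDPC matrices also attain the Gaussian threshold for the recovery of *all* sparse signals. Both results include $\ell_1/\ell_1$ approximation guarantees.

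**Index Terms**—Basis pursuit, compressed sensing, girth, LDPC matrix, nullspace property, phase transition, pseudo-codeword, universality.

## I. Introduction

The performance of basis pursuit with a Gaussian $m\times n$ matrix is described by the thresholds of Donoho and Tanner [2]–[4]. For $m=n/2$, a typical signal is recovered up to sparsity about $0.193n$, and all signals are recovered up to sparsity at least $0.044n$. These are the *weak* and *strong* bounds. Gaussian matrices are dense and random, and one would like the same performance from sparse matrices, preferably deterministic ones. Berinde *et al.* [5] observed experimentally that sparse zero-one matrices follow the Gaussian curve. Monajemi *et al.* [6] observed the same for several deterministic families.

Dimakis, Smarandache, and Vontobel [1] showed that guarantees for linear programming decoding of a binary code (**CC-LPD**) imply guarantees for basis pursuit (**CS-LPD**) with the same matrix. For $m=n/2$ they obtained the strong bound $0.000175n$ for expanders. Using [8], they also obtained the weak bound $0.05n$ for Gallager's high-girth matrices [7]. Further girth-based guarantees appear in [9], [10]. The route through channel coding cannot explain the performance at large degrees, since CC-LPD with row weight $d_c$ never corrects more than $n/d_c$ errors [11]. The authors of [1] asked whether girth yields a success witness for CS-LPD directly, and whether their implication can be reversed.

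This paper proves the following.

- **Girth certifies the weak Gaussian threshold** (Theorem 11). Fix a point on the success side of the Donoho–Tanner curve. Then CS-LPD succeeds with high probability for *every* regular zero-one matrix whose column weight exceeds a constant and whose girth is at least $C\log\log n$. On the other side of the curve it fails, for all large fixed degrees.
- **LDPC nullspaces avoid what Gaussian nullspaces avoid** (Theorem 7). This holds for arbitrary sets in $\ell_1$ geometry, at the price of $\varepsilon n$ additional rows and with column weight independent of $n$.
- **Random LDPC matrices attain the strong Gaussian threshold** (Corollary 13). For $m=n/2$, the bound $0.000175n$ becomes $0.044n$.

To our knowledge, no published result attains either threshold with bounded column weight. The universality theorems of Bayati, Lelarge, and Montanari [12] and of Oymak and Tropp [13] impose moment conditions that exclude such matrices. Korada and Montanari [14] compare sparse and dense matrices through normalized optimal costs, which do not decide exact recovery. Moreover, LDPC nullspaces do differ from Gaussian ones: they contain vectors whose $\ell_2$ mass lies almost entirely on $o(n)$ coordinates [15].

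Several ingredients come from earlier work. Our recursion is a variant of the message-passing algorithm of [16], which was used to construct dual witnesses for dense matrices in [12]. The random walk in Lemma 3 is from [8], which builds on [17]. Increasing the error density to gain slack is an idea used for CC-LPD in [18]. Lemma 10 uses Lindeberg's method, as do [13], [14]. Theorem 7 is a real counterpart of the transfer theorem for finite fields in [19].

Sections II and III fix notation and recall the Gaussian thresholds. Section IV constructs a witness from girth, and Section V proves the transfer theorem. Section VI derives the performance guarantees, and Section VII concludes. Longer proofs are in the appendices.

## II. Basic Notation

For $H\in\{0,1\}^{m\times n}$, let $\mathcal J_i$ be the set of rows with a one in column $i$, and $\mathcal I_j$ the set of columns with a one in row $j$. Columns and rows are the variable and check nodes of the Tanner graph, whose girth is denoted by $g$. The matrix is $(d_v,d_c)$-regular if $|\mathcal J_i|=d_v$ and $|\mathcal I_j|=d_c$ for all $i,j$. Its real nullspace is $\operatorname{Null}(H)$. Its *fundamental cone* is the set of $\omega\ge0$ with
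$$\omega_i\le\sum_{i'\in\mathcal I_j\setminus i}\omega_{i'}\qquad\text{for all $j$ and all } i\in\mathcal I_j .$$
If $\nu\in\operatorname{Null}(H)$, then $|\nu|$ lies in this cone [1, Lemma 11].

The complement of $S$ is $\bar S$, the variable $Z$ is standard normal, and logarithms are natural. Positive constants $c,C$ may change from line to line. They depend on the fixed parameters of a statement, but never on $n$ or on the degrees.

We use three standard inequalities.

**(R)** For i.i.d. centered $X_1,\dots,X_M$ and $q\ge2$, Rosenthal's inequality [20] gives
$$\Big\|M^{-1/2}\sum_l X_l\Big\|_{L^q}\le Cq\big(\|X_1\|_{L^2}+M^{1/q-1/2}\|X_1\|_{L^q}\big).$$

**(G)** If $G,G'$ are centered and jointly Gaussian with equal variances, and $f$ is Lipschitz, then
$$\mathbb E(f(G)-f(G'))^2\le \mathbb Ef'(G)^2\cdot\mathbb E(G-G')^2 .$$
This follows from the Hermite expansion and $1-\varrho^k\le k(1-\varrho)$ for $|\varrho|\le1$.

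**(C)** Let $\epsilon_i$ be independent uniform signs, let $\phi_i$ be $1$-Lipschitz, and let $b$ be a bounded function on a bounded set of vectors $\nu$. Then
$$\mathbb E\sup_\nu\Big(b(\nu)+\sum_i\epsilon_i\phi_i(\nu_i)\Big)\le\mathbb E\sup_\nu\Big(b(\nu)+\sum_i\epsilon_i\nu_i\Big).$$
This form of the contraction principle [21] follows by averaging over one sign at a time and using $\phi_i(\nu_i)-\phi_i(\nu_i')\le|\nu_i-\nu_i'|$.

## III. Basis Pursuit and the Gaussian Thresholds

### A. The Setup

Given $He$, CS-LPD returns a minimizer $\hat e$ of $\|e'\|_1$ subject to $He'=He$. For a sign pattern $\sigma\in\{0,\pm1\}^n$ with support $S$, put
$$\Phi_\sigma(\nu)=\langle\sigma,\nu\rangle+\|\nu_{\bar S}\|_1 .$$

**Lemma 1.** *(a) Suppose $\Phi_\sigma(\nu)\ge c\|\nu\|_1$ on $\operatorname{Null}(H)$. Then every $e$ with $\operatorname{sgn}(e_S)=\sigma_S$ satisfies $\|\hat e-e\|_1\le(2/c)\|e_{\bar S}\|_1$.*

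*(b) If $\Phi_\sigma(\nu)<0$ for some $\nu\in\operatorname{Null}(H)$, then no $e$ with $\operatorname{sgn}(e)=\sigma$ is recovered.*

*Proof:* For (a), take $\nu=\hat e-e$ and note that
$$0\ge\|e+\nu\|_1-\|e\|_1\ge\Phi_\sigma(\nu)-2\|e_{\bar S}\|_1 .$$
For (b), $\|e+t\nu\|_1=\|e\|_1+t\Phi_\sigma(\nu)$ for small $t>0$. ∎

### B. The Weak Threshold

A *random pattern of density $\alpha\in(0,1)$* has independent entries, equal to $+1$ and $-1$ with probability $\alpha/2$ each and to $0$ otherwise. Define
$$\psi(t)=\alpha(1+t^2)+(1-\alpha)\,\mathbb E(|Z|-t)_+^2,\qquad \delta_W(\alpha)=\min_{t\ge0}\psi(t).$$
For a Gaussian matrix with $m/n\to\delta$, the recovery probability tends to $1$ if $\delta>\delta_W(\alpha)$ and to $0$ if $\delta<\delta_W(\alpha)$ [2], [4]. This is the Donoho–Tanner curve.

The function $\psi$ is strictly convex, and its minimizer $t^*$ is positive. Gaussian integration by parts gives
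$$p(t):=\alpha+(1-\alpha)\Pr(|Z|>t)=\psi(t)-\tfrac t2\psi'(t).\tag{1}$$
In particular, $p(t^*)=\delta_W(\alpha)$, and $p(t)<\psi(t)$ for $t>t^*$.

### C. The Strong Threshold

A matrix has the nullspace property $\mathrm{NSP}(k,C)$ if $C\|\nu_S\|_1\le\|\nu_{\bar S}\|_1$ for all nullspace vectors $\nu$ and all $|S|\le k$. Recovery of all $k$-sparse signals implies $\mathrm{NSP}(k,1)$. For $C>1$, the property gives [1, Theorem 5]
$$\|\hat e-e\|_1\le2\,\frac{C+1}{C-1}\,\min_{|S|\le k}\|e_{\bar S}\|_1\qquad\text{for all }e.\tag{2}$$

Let $\alpha_S(\delta)$ be the supremum of those $\alpha$ for which a Gaussian $\lfloor\delta n\rfloor\times n$ matrix recovers all $\lfloor\alpha n\rfloor$-sparse signals with probability tending to $1$. Our results concern this true threshold, so every lower bound on it carries over, including that of [2].

## IV. A Success Witness from Girth

Throughout this section, $\alpha$ and $\delta>\delta_W(\alpha)$ are fixed. The matrix $H$ is $(d_v,d_c)$-regular with $d_v/d_c=\delta$. We assume $d_v\ge d_0$ and $g\ge C_0\log\log n$, where $d_0$ and $C_0$ are large in terms of $\alpha$ and $\delta$.

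We seek a vector in the row space of $H$ that equals $\sigma$ on $S$ and has magnitude below $1$ elsewhere. Message passing gives such a vector up to an error. Lemmas 3 and 5 show that the error is harmless.

### A. A Contracting Recursion

Put $\tau=1/t^*$. For $s\in\{0,\pm1\}$ let $f_s(x)=w_s(x)-x$, where $w_{\pm1}\equiv\pm1$ and $w_0$ is chosen next. In expectations, $s$ is an independent copy of $\sigma_1$.

If $w_0$ were the projection onto $[-1,1]$, then (1) would give
$$\mathbb Ef_s(\tau Z)^2=\tau^2\delta_W(\alpha),\qquad \mathbb Ef_s'(\tau Z)^2=\delta_W(\alpha).$$
We take instead a smooth odd $w_0$ whose derivative is non-increasing in $|x|$, equals $1$ for $|x|\le1-2\eta$, and vanishes for $|x|\ge1-\eta$. For small fixed $\eta$, there is $\lambda<1$ such that
$$\mathbb Ef_s(\tau'Z)^2\le\lambda\delta\tau^2,\qquad\mathbb Ef_s'(\tau'Z)^2\le\lambda\delta\qquad(0\le\tau'\le\tau).\tag{3}$$
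Here we used that both left-hand sides are non-decreasing in $\tau'$. Every $f_s$ is $1$-Lipschitz, and $|w_0|\le\mu:=1-\eta$.

Set
$$M=(d_v-1)(d_c-1),\qquad q=(\log M)^2,\qquad B=M^{1/20},$$
$$\rho(X,X')=\|X-X'\|_{L^2}+B^{-1}\|X-X'\|_{L^q}.$$

**Lemma 2.** *There are $\theta=\theta(\alpha,\delta)<1$ and a symmetric law $\pi$, with $L^2$ norm at most $C$ and $L^q$ norm at most $Cq$, such that the following holds. Let $(X_l,X_l')$, $l\le M$, be i.i.d. pairs with both marginals equal to $\pi$, and put*
$$N=\frac1{d_v-1}\sum_lX_l,\qquad N'=\frac1{d_v-1}\sum_lX_l' .$$
*Then $f_s(N)$ has law $\pi$, and*
$$\rho\big(f_s(N),f_s(N')\big)\le\theta\,\rho(X_1,X_1'),\qquad\|N-N'\|_{L^q}\le Cq\,\rho(X_1,X_1').$$

*Proof:* See Appendix A. ∎

The contraction has no additive error term. We can therefore iterate as long as the girth permits while the degrees stay fixed.

### B. From the Tree to the Tanner Graph

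Let $T=\lfloor g/20\rfloor$, so that all balls of radius $6T+4$ are trees. Let $\mathcal B$ be a set of variable nodes. Relative to a root variable node, call a node at distance $2T$ *marked* if it has a descendant in $\mathcal B$ at distance $4T+2$ from the root.

**Lemma 3.** *If every root has at most $k$ marked nodes, then every $\omega$ in the fundamental cone satisfies $\|\omega_{\mathcal B}\|_1\le k(d_v-1)^{-T}\|\omega\|_1$.*

*Proof:* Normalize $\|\omega\|_1=1$. For each check $j$, join arcs of lengths $\omega_i$, $i\in\mathcal I_j$, into a circle. Let $Q_j(i,i')$ be the length of the part of arc $i$ that is antipodal to arc $i'$. Then $Q_j$ is symmetric with row sums $\omega_i$. Its diagonal is zero, since no arc exceeds half the circle.

Choose a root with law $\omega$ and a uniform adjacent check. From node $i$ and check $j$, move to $i'$ with probability $Q_j(i,i')/\omega_i$, and choose the next check uniformly from $\mathcal J_{i'}\setminus j$. This walk never backtracks. By induction, it arrives at $i'$ through $j$ with probability $\omega_{i'}/d_v$ at every step. So after $2T+1$ steps it is in $\mathcal B$ with probability $\|\omega_{\mathcal B}\|_1$.

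To end in $\mathcal B$, the walk must pass through a marked node. Given the root, it passes through a specified node at distance $2T$ with probability at most $(d_v-1)^{-T}$, because the checks are chosen uniformly. ∎

Let $\mathcal V=\{\nu\in\operatorname{Null}(H):\|\nu\|_1\le1\}$.

**Lemma 4.** *For a random pattern $\sigma$ of density $\alpha$,*
$$\mathbb E\sup_{\nu\in\mathcal V}\big(\langle\sigma,\nu\rangle-\mu\|\nu_{\bar S}\|_1\big)\le Ce^{-cg}.$$

*Proof:* Attach to each variable node $i$ its sign $\sigma_i$ and independent initial messages $x^0_{i\to j}\sim\pi$, $j\in\mathcal J_i$. Define
$$N^\ell_{i\to j}=\frac1{d_v-1}\sum_{j'\in\mathcal J_i\setminus j}\ \sum_{i'\in\mathcal I_{j'}\setminus i}x^\ell_{i'\to j'},\qquad x^{\ell+1}_{i\to j}=f_{\sigma_i}(N^\ell_{i\to j}).\tag{4}$$
Put $u_j=d_v^{-1}\sum_{i\in\mathcal I_j}x^T_{i\to j}$. Summing the first equation of (4) over $j\in\mathcal J_i$ gives the exact identity
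$$(H^{\mathsf T}u)_i=\frac1{d_v}\sum_{j\in\mathcal J_i}\big(x^T_{i\to j}+N^T_{i\to j}\big)=\bar w_i+r_i,\tag{5}$$
where
$$\bar w_i=\frac1{d_v}\sum_{j\in\mathcal J_i}w_{\sigma_i}(N^{T-1}_{i\to j}),\qquad r_i=\frac1{d_v}\sum_{j\in\mathcal J_i}\big(N^T_{i\to j}-N^{T-1}_{i\to j}\big).$$
Thus $\bar w_i=\sigma_i$ on $S$, and $|\bar w_i|\le\mu$ on $\bar S$.

The $M$ terms in (4) come from disjoint branches of a tree. So Lemma 2 applies repeatedly to the pairs $(x^{\ell+1},x^\ell)$ and gives
$$\|r_i\|_{L^q}\le Cq\,\theta^T,\qquad\|u_j\|_{L^q}\le Cq.$$

Let $\mathcal B$ consist of those $i$ for which $|r_i|>\theta^{T/2}$, or $|u_j|>2^T$ for some $j\in\mathcal J_i$. Since $q\le(\log n)^2$, the girth assumption gives $Cq\le\min(\theta^{-T/4},2^{T/2})$. By Markov's inequality,
$$\Pr(i\in\mathcal B)\le\theta^{qT/4}+d_v2^{-qT/2}\le M^{-5T},$$
where the last step uses $q=(\log M)^2$ and $d_v\ge d_0$.

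Whether $i\in\mathcal B$ depends only on data within distance $2T+2$ of $i$. For a fixed root, the mark of a node therefore depends only on the subtree below and including that node. Hence the marks are independent. Their probabilities sum to at most
$$2M^T\cdot M^{T+1}\cdot M^{-5T}\le1/e.$$
So $k$ or more marks occur with probability at most $e^{-k}$. Take $k=\lceil2\log n\rceil$. With probability at least $1-1/n$, the hypothesis of Lemma 3 then holds.

On this event, obtain $u'$ from $u$ by setting entries of magnitude above $2^T$ to zero. By (5), $|(H^{\mathsf T}u')_i-\bar w_i|$ is at most $\theta^{T/2}$ outside $\mathcal B$, and at most $d_v2^T+1$ on $\mathcal B$. Every $\nu\in\mathcal V$ is orthogonal to $H^{\mathsf T}u'$, so Lemma 3 applied to $|\nu|$ gives
$$\langle\sigma,\nu\rangle-\mu\|\nu_{\bar S}\|_1\le\langle\bar w,\nu\rangle\le\theta^{T/2}+\frac{k\,(d_v2^T+1)}{(d_v-1)^T}\le Ce^{-cg}.$$
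Off the event the supremum is at most $1$, and $1/n\le M^{-T}\le Ce^{-cg}$. ∎

### C. Removing the Error Term

Lemma 4 does not yet imply recovery, because a nullspace vector might lie almost entirely on $S$. We exclude this by using the lemma a second time, as a bound on a Rademacher average.

**Lemma 5.** *With probability at least $1-Ce^{-cg}$, every $\nu\in\operatorname{Null}(H)$ satisfies $\|\nu_{\bar S}\|_1\ge c\|\nu\|_1$.*

*Proof:* Choose $\alpha'>\alpha$ with $\delta_W(\alpha')<\delta$, and put $\zeta=1-\alpha/\alpha'$. Draw a random set $S'$ of density $\alpha'$. Obtain $S$ by deleting those $i\in S'$ with $\chi_i=1$, where the $\chi_i$ are independent Bernoulli$(\zeta)$ variables. Let
$$Y=\sup_{\nu\in\mathcal V}\Big(\sum_{i\in S'}(\zeta-\chi_i)|\nu_i|-\|\nu_{\overline{S'}}\|_1\Big)\ge0.$$

Condition on $S'$. By Jensen's inequality, replacing $\zeta$ by an independent copy $\chi_i'$ of $\chi_i$ can only increase the expectation. The differences $\chi_i'-\chi_i$ are symmetric, so we may multiply them by independent uniform signs $\epsilon_i$. Now (C), with $\phi_i(x)=(\chi_i'-\chi_i)|x|$, gives
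$$\mathbb EY\le\mathbb E\sup_{\nu\in\mathcal V}\Big(\sum_{i\in S'}\epsilon_i\nu_i-\|\nu_{\overline{S'}}\|_1\Big)\le Ce^{-cg}.$$
The last inequality is Lemma 4 at density $\alpha'$.

Thus $Y\le\zeta/2$ with probability at least $1-Ce^{-cg}$. In that case every nullspace vector with $\|\nu\|_1=1$ satisfies
$$\zeta/2\le\|\nu_{S'\setminus S}\|_1+(1+\zeta)\|\nu_{\overline{S'}}\|_1\le2\|\nu_{\bar S}\|_1.\qquad∎$$

## V. A Bridge Between Gaussian and LDPC Matrices

For worst-case guarantees we use a standard left-regular ensemble.

**Definition 6.** A matrix from $\mathcal H(n,d,L)$ has $n$ columns and $m=dL$ rows, divided into $d$ layers of $L$ rows. Each column has exactly one $1$ in each layer. The positions of these ones are independent and uniform.

**Theorem 7.** *For all $\varepsilon,\gamma\in(0,1)$ there is $d_0$ such that the following holds for every fixed $d\ge d_0$, as $n\to\infty$. Let $m_0+\varepsilon n\le dL\le n$, and let $\mathcal K$ be any closed subset of $\{\nu\in\mathbb R^n:\|\nu\|_1\le n\}$. Suppose that, with probability at least $1/2$, the nullspace of a Gaussian $m_0\times n$ matrix has $\ell_1$ distance at least $\gamma n$ from $\mathcal K$. Then $H\sim\mathcal H(n,d,L)$ satisfies*
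$$\Pr\big(\operatorname{Null}(H)\cap\mathcal K=\emptyset\big)\to1.$$

We work with the centered matrix
$$A=\sqrt{L/n}\,\big(H-L^{-1}\mathbf 1\mathbf 1^{\mathsf T}\big).$$
The rows of any one layer of $H$ sum to $\mathbf 1^{\mathsf T}$, so $H\nu=0$ implies $A\nu=0$. The matrix $A$ is a sum of $nd$ independent centered terms, one for each column and layer. Each term is supported on one column and has $\ell_1$ norm at most $2/\sqrt d$.

The Gaussian matrix with the same covariance as $A$ is $\bar G=\Pi G/\sqrt n$. Here $G$ is a standard Gaussian $m\times n$ matrix, and $\Pi$ subtracts the mean within each layer.

We need three lemmas. In the first, it is essential that $\Lambda$ does not depend on $d$.

**Lemma 8.** *For all $\varepsilon,\eta\in(0,1)$ there are $\Lambda$ and $d_0$ such that, for fixed $d\ge d_0$ and $\varepsilon n\le m\le n$, the following hold with probability tending to $1$.*

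*(a) $\|Ar\|_1\le3n\|r\|_\infty$ for all $r\in\mathbb R^n$.*

*(b) Every $\nu\in\operatorname{Null}(H)$ with $\|\nu\|_1\le n$ satisfies $\sum_{i:|\nu_i|>\Lambda}|\nu_i|\le\eta n$.*

*Proof:* See Appendix C. ∎

**Lemma 9.** *Under the hypotheses of Theorem 7, let $\mathcal K'$ be the set of $u$ with $\|u\|_1\le n$ that lie within $\ell_1$ distance $\gamma n/2$ of $\mathcal K$. There is $c_*=c_*(\varepsilon,\gamma)>0$ such that, for large $n$ and every $b\in\mathbb R^m$,*
$$\mathbb E\exp\Big(-\inf_{u\in\mathcal K'}\|\bar Gu+b\|_1\Big)\le e^{-c_*n}.$$

*Proof:* See Appendix D. ∎

**Lemma 10.** *For all $\Lambda,K,\eta>0$ there is $d_0$ such that the following holds for $d\ge d_0$ and $m\le n$. Let $\mathcal N\subset[-\Lambda,\Lambda]^n$ with $1\le|\mathcal N|\le e^{Kn}$, let $b\in\mathbb R^m$, and put $D(X)=\min_{u\in\mathcal N}\|Xu+b\|_1$. Then*
$$\mathbb Ee^{-D(A)}\le e^{\eta n}\,\mathbb Ee^{-D(\bar G)}.$$

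*Proof:* See Appendix E. ∎

*Proof of Theorem 7:* Put $\vartheta=\min(c_*/12,\gamma/4)$. Let $\mathcal F$ be the set of $h\in\vartheta\mathbb Z^n$ with $\|h\|_1\le n$ and at most $n/\Lambda$ nonzero entries. For $\Lambda\ge2$,
$$\log|\mathcal F|\le C(n/\Lambda)\log(\Lambda/\vartheta).$$
Fix $\Lambda$ so large that $|\mathcal F|\le e^{c_*n/4}$ and that Lemma 8 holds with $\eta=\gamma/4$.

Suppose that the conclusions of Lemma 8 hold and that $\nu\in\operatorname{Null}(H)\cap\mathcal K$. Round $\nu$ toward zero to a vector in $\vartheta\mathbb Z^n$. Write the result as $h+u$, where $h$ is the part on $\{i:|\nu_i|>\Lambda\}$. Then $h\in\mathcal F$ and $\|u-\nu\|_1\le\gamma n/2$. So $u$ belongs to
$$\mathcal N_h=\{u\in\mathcal K'\cap\vartheta\mathbb Z^n\cap[-\Lambda,\Lambda]^n:\ u=0\text{ on }\operatorname{supp}h\}.$$
Also, $\|Au+Ah\|_1\le3\vartheta n\le c_*n/4$ by Lemma 8(a).

Now fix $h\in\mathcal F$ with $\mathcal N_h\ne\emptyset$, and condition on the columns in its support. This fixes $b=Ah$, whereas $Au$ for $u\in\mathcal N_h$ involves only the other columns. Apply Lemma 10 with $\eta=c_*/4$, then Lemma 9 and Markov's inequality:
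$$\Pr\Big(\min_{u\in\mathcal N_h}\|Au+Ah\|_1\le c_*n/4\Big)\le e^{c_*n/4}e^{c_*n/4}e^{-c_*n}=e^{-c_*n/2}.$$
A union bound over $\mathcal F$ completes the proof. ∎

## VI. Performance Guarantees

### A. The Weak Threshold for Deterministic Matrices

**Theorem 11.** *Let $\alpha,\delta\in(0,1)$ with $\delta\ne\delta_W(\alpha)$. There are $d_0,c,C>0$, depending only on $\alpha$ and $\delta$, such that the following holds. Let $H$ be $(d_v,d_c)$-regular with $d_v/d_c=\delta$ and $d_v\ge d_0$, and let $\sigma$ be a random pattern of density $\alpha$ with support $S$.*

*(a) Suppose $\delta>\delta_W(\alpha)$ and $g\ge C\log\log n$. With probability at least $1-Ce^{-cg}$, every $e$ with $\operatorname{sgn}(e_S)=\sigma_S$ satisfies*
$$\|\hat e-e\|_1\le C\|e_{\bar S}\|_1 .$$
*In particular, every signal with sign pattern $\sigma$ is recovered exactly.*

*(b) Suppose $\delta<\delta_W(\alpha)$. Along any sequence of such matrices with fixed degrees and $g\to\infty$, with probability tending to $1$, no signal with sign pattern $\sigma$ is recovered.*

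*Proof:* Let $c_1$ be the constant in the lower bound of Lemma 5. By Lemma 4 and Markov's inequality, the supremum in Lemma 4 is at most $(1-\mu)c_1/2$ with probability at least $1-Ce^{-cg}$. Applying this to $-\nu$ and using Lemma 5, we get for all $\nu\in\operatorname{Null}(H)$
$$\Phi_\sigma(\nu)\ge(1-\mu)\|\nu_{\bar S}\|_1-\tfrac12(1-\mu)c_1\|\nu\|_1\ge\tfrac12(1-\mu)c_1\|\nu\|_1 .$$
Lemma 1(a) gives part (a). Part (b) is proved in Appendix B. ∎

Gallager's deterministic construction [7, Appendix C] has girth $\Omega(\log n)$ for fixed degrees. This gives the following consequence.

**Corollary 12.** *For every $\alpha$ and every rational $\delta\in(\delta_W(\alpha),1)$, Gallager's matrices with $m/n=\delta$ and a sufficiently large constant column weight satisfy the guarantee of Theorem 11(a) with probability $1-n^{-\Omega(1)}$.*

For $\delta=1/2$, every $\alpha\le0.192$ is admissible. Degrees and girth can be computed in polynomial time, so they form an efficient certificate of this performance.

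Two hypotheses of Theorem 11(a) deserve comment.

- *The order $\log\log n$ is necessary for fixed degrees.* There are regular Tanner graphs of girth at least $g$ and size $e^{O(g)}$. If $g=o(\log\log n)$, a disjoint union of such graphs has, with high probability, a component whose variable nodes all lie in $S$. Unique recovery then fails.
- *The signs must be random.* This is a restriction compared with the weak bound of [1], which allows all signs. Suppose $H\nu=0$ for some $\nu\in\{\pm1\}^n$, as happens for every graph cover of the all-one $d_v\times d_c$ matrix with $d_c$ even. Then the signs $-\nu_S$ are not recovered once $|S|>n/2$, although $\delta_W(\alpha)<1$ for every $\alpha<1$.

### B. The Strong Threshold

**Corollary 13.** *Let $0<\delta_0<\delta<1$ and $0<\alpha<\alpha_S(\delta_0)$. There are $C>1$ and $d_0$ such that, for every fixed $d\ge d_0$, a matrix from $\mathcal H(n,d,\lfloor\delta n/d\rfloor)$ has $\mathrm{NSP}(\lfloor\alpha n\rfloor,C)$ with probability tending to $1$. It then recovers all $\lfloor\alpha n\rfloor$-sparse signals and satisfies (2).*

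*Proof:* Choose $\alpha'\in(\alpha,\alpha_S(\delta_0))$ and put $a=(\alpha'-\alpha)/3$. Let $\Sigma(\nu)$ be the sum of the $\lfloor\alpha n\rfloor$ largest magnitudes of $\nu$.

With probability tending to $1$, a Gaussian $\lfloor\delta_0n\rfloor\times n$ matrix has $\mathrm{NSP}(\lfloor\alpha'n\rfloor,1)$. For $\nu$ in its nullspace, the $\lfloor\alpha'n\rfloor$ largest magnitudes then carry at most half of the mass. Each of them is therefore at least $\|\nu\|_1/(2n)$. For large $n$ it follows that
$$\Sigma(\nu)-(\tfrac12-a)\|\nu\|_1\le0.$$
The left-hand side is $2$-Lipschitz in $\ell_1$, and it is at least $an/2$ on
$$\mathcal K=\{\nu:\|\nu\|_1=n,\ \Sigma(\nu)\ge(1-a)n/2\}.$$
So Theorem 7 applies with $\gamma=a/4$ and $\varepsilon=(\delta-\delta_0)/2$. It yields the nullspace property with $C=(1+a)/(1-a)$. ∎

With the numerical bound of [2], every $\alpha\le0.044$ is admissible at $\delta=1/2$.

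### C. Comments on a Converse for Channel Coding

**Remark 14.** Let $H$ be $(d_v,d_c)$-regular. The vector equal to $1$ on $S$ and to $1/(d_c-1)$ on $\bar S$ lies in the fundamental cone. It makes CC-LPD fail whenever the set $S$ of flipped bits has more than $n/d_c$ elements [11]. At a fixed ratio $m/n$, the CC-LPD threshold of high-girth matrices thus tends to zero as the degrees grow, while their CS-LPD threshold tends to the Gaussian one. So the implication in [1] has no converse with constants independent of the degrees, even for high-girth LDPC matrices.

## VII. Conclusions and Outlook

In the linear sparsity regime, a constant number of ones per column suffices to come arbitrarily close to both Gaussian thresholds. For the weak threshold, regularity and girth are the only structure needed.

Two questions remain open.

- Our column weights are large unspecified constants. The proofs do not determine the threshold for small degrees such as $(3,6)$.
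- Corollary 13 uses a random matrix. We do not know a deterministic polynomial-time construction that attains the strong threshold.

## Appendix A: Proof of Lemma 2

Put $\kappa=(d_c-1)/(d_v-1)$. Then $N=\sqrt{\kappa/M}\sum_lX_l$, and $\kappa\delta\to1$ as $d_v\to\infty$. We may assume $q\ge6$.

We use the following form of the central limit theorem. Let $Y_l$ be i.i.d. centered vectors in $\mathbb R^2$, with $L^2$ norm at most $C$ and $L^5$ norm at most $CB$. Let the third derivatives of $F$ at $y$ be bounded by $C(1+|y|^2)$. If $\Gamma$ is centered Gaussian with the covariance of $Y_1$, then
$$\Big|\mathbb EF\Big(M^{-1/2}\sum_lY_l\Big)-\mathbb EF(\Gamma)\Big|\le CB^5M^{-1/2}=CM^{-1/4}.\tag{6}$$
Indeed, replace the summands by Gaussian ones, one at a time. By Taylor's formula each replacement costs at most $CB^5M^{-3/2}$.

*The stationary law.* Let $\mathcal P$ be the set of symmetric laws with $\kappa\,\mathbb EX^2\le\tau^2$ and $\|X\|_{L^q}\le B$. It is nonempty, convex, and compact under weak convergence. The map from the law of $X$ to the law of $f_s(N)$ is weakly continuous and preserves symmetry. For $d_v\ge d_0$, (3) and (6) give
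$$\kappa\,\mathbb Ef_s(N)^2\le\kappa(\lambda\delta\tau^2+CM^{-1/4})\le\tau^2,$$
and (R) gives
$$\|f_s(N)\|_{L^q}\le1+Cq(1+M^{-1/3}B)\le Cq\le B.$$
So $\mathcal P$ is mapped into itself. The Schauder–Tychonoff theorem provides a fixed point $\pi$, and it has the stated moment bounds.

*Contraction.* Let $r=\rho(X_1,X_1')$. Then $r\le C$, and we may assume $r>0$. Since $M^{-1/3}\le B^{-1}$, inequality (R) gives $\|N-N'\|_{L^q}\le Cqr$.

Apply (6) to $Y_l=\sqrt\kappa\,\big(X_l,(X_l-X_l')/r\big)$ and
$$F(a,b)=\frac{\mathbb E_s\big(f_s(a)-f_s(a-rb)\big)^2}{r^2}=b^2\,\mathbb E_s\Big(\int_0^1f_s'(a-zrb)\,dz\Big)^2 .$$
The second expression shows that the derivative bound holds uniformly in $r\le C$. The variables $N$ and $N'$ have equal variances, at most $\tau^2$. So (G) and (3) give
$$\mathbb E\big(f_s(N)-f_s(N')\big)^2\le\lambda\delta\kappa\,\|X_1-X_1'\|_{L^2}^2+CM^{-1/4}r^2 .$$
Since $f_s$ is $1$-Lipschitz, we conclude that
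$$\rho\big(f_s(N),f_s(N')\big)\le\Big(\sqrt{\lambda\delta\kappa+CM^{-1/4}}+Cq/B\Big)r.$$
The factor tends to $\sqrt\lambda$ as $d_v\to\infty$. Take $\theta=(1+\sqrt\lambda)/2$. ∎

## Appendix B: Proof of Theorem 11(b)

We construct a descent direction that is nearly in the nullspace and then project it.

By (1), $p(t)^2/\psi(t)$ equals $\delta_W(\alpha)>\delta$ at $t^*$, and it tends to $0$ as $t\to\infty$. Choose $t>t^*$ with $p(t)^2=\delta\psi(t)$. Write $p=p(t)$ and $\psi=\psi(t)$. In this appendix,
$$\tau=1/t,\qquad\lambda=\delta/p=p/\psi<1,$$
and $w_0$ is the exact projection onto $[-1,1]$. Run (4) with the modified update $x^{\ell+1}_{i\to j}=\lambda f_{\sigma_i}(N^\ell_{i\to j})$, starting from independent centered Gaussian messages of variance $\delta\tau^2$.

*Step 1: the tree.* Fix a number of iterations $T$, work on the infinite regular tree, and let $d_v\to\infty$. All messages are symmetric, and each fixed moment stays bounded by (R). We have
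$$\frac{\lambda^2}{\delta}\,\mathbb Ef_s(\tau Z)^2=\tau^2,\qquad\frac{\lambda^2}{\delta}\,\mathbb Ef_s'(\tau Z)^2=\lambda.$$
By induction, the central limit theorem and (G) show that $N^\ell_{i\to j}$ converges in law to $\tau Z$ and that
$$\limsup_{d_v\to\infty}\ \mathbb E\big(x^{T+1}_{i\to j}-x^T_{i\to j}\big)^2\le C\lambda^T.\tag{7}$$

Define
$$U_j^\ell=\sum_{i\in\mathcal I_j}x^\ell_{i\to j},\qquad h_{ji}=\frac{U_j^T-x^T_{i\to j}}{d_v-1},\qquad N_i=\sum_{j\in\mathcal J_i}h_{ji},\qquad v_i=-f_{\sigma_i}(N_i).$$
Coordinate $i$ contributes $w_{\sigma_i}(N_i)v_i=N_iv_i-v_i^2$ to $\Phi_\sigma(v)$. The mean of this contribution tends to $\tau^2(p-\psi)=:-2c_1<0$, which does not depend on $T$.

Since $N_i=N^T_{i\to j}+h_{ji}$, we have
$$-\lambda(Hv)_j=U_j^{T+1}+\lambda\sum_{i\in\mathcal I_j}\big[f_{\sigma_i}(N^T_{i\to j}+h_{ji})-f_{\sigma_i}(N^T_{i\to j})\big].$$
Each bracket equals $h_{ji}f'_{\sigma_i}(N^T_{i\to j})$ up to an error of at most $|h_{ji}|$. The error vanishes unless $N^T_{i\to j}$ is within $|h_{ji}|$ of $\pm1$. As $\|h_{ji}\|_{L^4}=O(d_v^{-1/2})$, this event has probability $o(1)$. The errors therefore sum to $o(\sqrt{d_v})$ in $L^2$.

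The variables $f'_{\sigma_i}(N^T_{i\to j})$, $i\in\mathcal I_j$, are bounded and i.i.d. Their sum, divided by $d_v-1$, tends to $-p/\delta=-1/\lambda$ in $L^4$. Hence, in $L^2$,
$$-\lambda(Hv)_j=U_j^{T+1}-U_j^T+o(\sqrt{d_v}).$$
Given $\eta>0$, (7) now lets us fix $T$ and then $d_0$ so that, for $d_v\ge d_0$, we have $\mathbb E(Hv)_j^2\le\eta d_v$, and each coordinate contributes at most $-c_1$ to $\mathbb E\Phi_\sigma(v)$.

*Step 2: the finite graph.* Fix such degrees and let $g\to\infty$, so that the tree calculation applies at every node. Both $\Phi_\sigma(v)$ and $\|Hv\|_2^2$ are sums of terms of bounded variance, each independent of all but boundedly many others. By Chebyshev's inequality, with probability tending to $1$,
$$\Phi_\sigma(v)\le-c_1n/2,\qquad\|Hv\|_2^2\le2\eta d_vn.$$

The eigenvalue distribution of $HH^{\mathsf T}$ converges to a law supported between $(\sqrt{d_c-1}\mp\sqrt{d_v-1})^2$ [22]. So, for a suitable $c=c(\delta)$, the right singular vectors of $H$ with singular values in $(0,c\sqrt{d_v})$ span a deterministic space of dimension $o(n)$. The vector $v$ is centered, and its covariance matrix has norm bounded independently of $n$. Its projection onto that space therefore has norm $o(\sqrt n)$ in probability.

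Let $\nu$ be the orthogonal projection of $v$ onto $\operatorname{Null}(H)$. Then $\|v-\nu\|_2\le(C\sqrt\eta+o(1))\sqrt n$, and
$$\Phi_\sigma(\nu)\le\Phi_\sigma(v)+\sqrt n\,\|v-\nu\|_2\le\big(-c_1/2+C\sqrt\eta+o(1)\big)n.$$
This is negative for small $\eta$, and Lemma 1(b) applies. ∎

## Appendix C: Proof of Lemma 8

*(a)* For sign vectors $z$ and $r$, the quantity $\langle z,Ar\rangle$ is a sum of $nd$ independent centered terms, each with range at most $2\sqrt{L/n}$. Hoeffding's inequality gives $\Pr(\langle z,Ar\rangle>3n)\le e^{-9n/2}$. There are at most $4^n$ pairs $(z,r)$, and the claim follows by convexity.

*(b)* Expansion controls the very largest entries, and an anti-concentration argument controls the intermediate ones.

*Step 1: the largest entries.* Put $\zeta=\eta/8$ and $c_0=2^{-2/\zeta}$. Expose the ones of $s\le c_0L$ columns in turn. Each lands in an already occupied row with probability at most $s/L$. So the probability that some $s$ columns have fewer than $(1-\zeta)ds$ neighbors is at most
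$$\binom ns2^{ds}\Big(\frac sL\Big)^{\zeta ds}\le\Big[\frac{ed}{\varepsilon}\Big(\frac sL\Big)^{\zeta d/2-1}\Big]^s\le\Big(\frac sL\Big)^s$$
for $d\ge d_0$. The sum over $1\le s\le c_0L$ tends to zero.

We use the nullspace lemma of [5]: if all sets of at most $2k$ columns expand in this sense, then any $k$ coordinates of a nullspace vector carry at most a fraction $2\zeta/(1-2\zeta)$ of its $\ell_1$ mass. Take $k=\lfloor c_0L/2\rfloor$ and put $\Theta=3n/(c_0L)$. For large $n$, at most $k$ entries of $\nu$ exceed $\Theta$ in magnitude, so these entries have mass at most $\eta n/2$.

*Step 2: rounding.* If $\nu$ violates (b), its entries with $\Lambda<|\nu_i|\le\Theta$ have mass at least $\eta n/2$. Round $\nu$ toward zero to $h\in\Lambda_0\mathbb Z^n$, where $\Lambda_0\le\Lambda/2$ is chosen below. By (a), $\|Ah\|_1\le3\Lambda_0n$. Moreover,
$$\|h\|_1\le n,\qquad\|h_E\|_1\ge\eta n/4,\quad\text{where }E=\{i:\Lambda/2\le|h_i|\le\Theta\}.\tag{8}$$

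*Step 3: anti-concentration.* We claim that every fixed $h$ satisfying (8) obeys
$$\Pr\big(\|Ah\|_1\le c\sqrt\Lambda\,n\big)\le2e^{-cn},\tag{9}$$
where $c$ depends only on $\varepsilon$ and $\eta$.

Pair up the rows within each layer, leaving out one row if $L$ is odd. For a pair $P$, let $W_P$ be the sum of $|h_i|$ over those $i\in E$ that have a one in $P$. Then
$$\mathbb EW_P\ge\eta n/(2L),\qquad\operatorname{Var}W_P\le\Theta\,\mathbb EW_P .$$
By the Paley–Zygmund inequality, $W_P\ge\eta n/(4L)$ with probability at least $c(\eta)$. These events are increasing functions of disjoint families of balls-and-bins indicators. They are therefore negatively associated, and Chernoff's bound applies [23]. With probability at least $1-e^{-cn}$, at least $cn$ pairs satisfy $W_P\ge\eta n/(4L)$.

Condition on the pair, or leftover row, that contains each one of $H$. The differences between the two entries of $Ah$ in each pair are then independent Rademacher sums. For each of the $cn$ pairs just found, the variance is at least
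$$(L/n)(\Lambda/2)W_P\ge\eta\Lambda/8.$$
A Rademacher sum has magnitude at least half its standard deviation with probability at least $3/16$. A second Chernoff bound proves (9).

Finally, choose $\Lambda_0$ so large that $\Lambda_0\mathbb Z^n$ contains at most $e^{cn/2}$ vectors with $\|h\|_1\le n$. Then choose $\Lambda\ge2\Lambda_0$ with $c\sqrt\Lambda>3\Lambda_0$. By (9) and a union bound, with probability tending to $1$ no vector $h$ as in Step 2 exists. ∎

## Appendix D: Proof of Lemma 9

Let $G_0$ be a standard Gaussian $m_0\times n$ matrix. With probability at least $1/2$, every $u\in\mathcal K'$ has Euclidean distance at least $\gamma\sqrt n/2$ from $\operatorname{Null}(G_0)$. In particular, $\|u\|_2\ge\gamma\sqrt n/2$ on $\mathcal K'$. Since $m_0\le(1-\varepsilon)n$, the smallest singular value of $G_0$ is at least $\varepsilon\sqrt n/4$ with probability tending to $1$. On both events,
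$$\|G_0u\|_2\ge\varepsilon\gamma n/8\qquad\text{for all }u\in\mathcal K'.\tag{10}$$

Add $\lceil\varepsilon n/4\rceil$ independent Gaussian rows $G_1$. The set of unit vectors $x$ with $\|x\|_1\le\sqrt n/K$ has Gaussian width at most
$$\Big(K^{-1/2}+\big\|(|Z|-\sqrt K)_+\big\|_{L^2}\Big)\sqrt n,$$
as one sees by truncating a Gaussian vector at $\sqrt K$. Gordon's inequality [24] bounds $\mathbb E\min_x\|G_1x\|_2$ from below by the expected norm of one column of $G_1$ minus this width. So for large $K=K(\varepsilon)$, Gaussian concentration gives $\|G_1x\|_2\ge\sqrt{\varepsilon n}/4$ on this set, with probability tending to $1$.

Apply this bound to $u/\|u\|_2$ when $\|u\|_2\ge K\sqrt n$, and apply (10) otherwise. It follows that a Gaussian matrix $G'$ with $m_1=m_0+\lceil\varepsilon n/4\rceil$ rows satisfies
$$\inf_{u\in\mathcal K'}\frac{\|G'u\|_2}{\|u\|_2}\ge c\sqrt n$$
with probability at least $1/3$. The infimum is a $1$-Lipschitz function of $G'$. Gaussian concentration and the lower bound on $\|u\|_2$ give
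$$\Pr\Big(\inf_{u\in\mathcal K'}\|G'u\|_2\le c_1n\Big)\le e^{-c_1n}\tag{11}$$
for some $c_1=c_1(\varepsilon,\gamma)$. The same bound holds for matrices with more rows.

Choose $\zeta\le\varepsilon/2$ so that there are at most $e^{c_1n/2}$ sets of at most $\zeta n$ rows, and put $c_2=c_1\sqrt\zeta$. Suppose $\|\bar Gu+b\|_1\le c_2n$ for some $u\in\mathcal K'$. Delete the entries of magnitude above $c_2/\zeta$, of which there are at most $\zeta n$. On the remaining set $J$ of rows, the vector has Euclidean norm at most $c_2\sqrt{n/\zeta}=c_1\sqrt n$.

The vectors $\bar Gu+b$ and $Gu/\sqrt n$ differ by an element of the span of $b$ and the $d$ layer indicators. Restrict this span to $J$ and project onto its orthogonal complement in $\mathbb R^J$. For fixed $J$, this turns $G$ into a standard Gaussian matrix $G'$ with at least $m-\zeta n-d-1\ge m_1$ rows, and $\|G'u\|_2\le c_1n$.

By (11) and a union bound over $J$, such a $u$ exists with probability at most $e^{-c_1n/2}$. The expectation in the lemma is thus at most $e^{-c_2n}+e^{-c_1n/2}$. ∎

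## Appendix E: Proof of Lemma 10

For $\beta\ge1$, define
$$F(X)=-\frac1\beta\log\sum_{u\in\mathcal N}\exp\Big(-\sum_j\log\big(2\cosh(\beta(Xu+b)_j)\big)\Big).$$
Then $|F-D|\le(K+1)n/\beta$.

Add $t\xi$ to one column of $X$, where $\Lambda\|\xi\|_1\le a\le1$. For $k\le3$, the $k$-th derivative in $t$ of each inner sum is at most $C(\beta a)^k$ in magnitude. Hence $|F'|\le a$, $|F''|\le C\beta a^2$, and $|F'''|\le C\beta^2a^3$. It follows that
$$|(e^{-F})'''|\le C\beta^2a^3e^{-F},$$
and that $e^{-F}$ varies by a factor of at most $e$ for $0\le t\le1$.

Consider two random perturbations of this kind, independent of $X$, with equal means and covariances. By Taylor's formula, exchanging one for the other changes $\mathbb Ee^{-F}$ by a factor of at most $1+C\beta^2a^3$.

Let $A_r$ be $2^{-r/2}$ times the sum of $2^r$ independent copies of $A$. It is a sum of $2^rnd$ independent single-column terms. We pass from $A_r$ to $A_{r+1}$ by replacing each term $\xi$ with $(\xi'+\xi'')/\sqrt2$, where $\xi'$ and $\xi''$ are independent copies of $\xi$. Each replacement preserves the mean and covariance, and we may take $a=3\Lambda2^{-r/2}d^{-1/2}$. Therefore
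$$\big|\log\mathbb Ee^{-F(A_r)}-\log\mathbb Ee^{-F(A_{r+1})}\big|\le C\beta^2\Lambda^3\,2^{-r/2}\,n/\sqrt d.$$

As $r\to\infty$, the matrix $A_r$ converges in law to $\bar G$, and $e^{-F}$ is bounded and continuous. Summing over $r$ gives
$$\log\mathbb Ee^{-D(A)}\le\log\mathbb Ee^{-D(\bar G)}+\Big(\frac{2(K+1)}\beta+\frac{C\beta^2\Lambda^3}{\sqrt d}\Big)n.$$
Choose first $\beta$ and then $d_0$ so that the coefficient of $n$ is at most $\eta$. ∎
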